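\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P^*}

\title{The lower bound $32/11$ in the bipartite analogue\\ of Gr\"otzsch's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naserasr and Wang proved that the supremum of the circular chromatic numbers of signed bipartite planar graphs of negative girth at least $6$ lies between $14/5$ and $3$. A recent example of Wang and Zhou raises the lower bound to $20/7$. We raise it to $32/11$. More generally, for girth $4k+2$ we prove the lower bound $2+\frac{1}{k+1/10}$, against the known upper bound $2+\frac1k$. It follows that, for every $j\ge2$, negative girth $4j$ is the exact threshold for signed bipartite planar graphs to map to the negative $2j$-cycle. We also disprove the conjecture that Naserasr and Wang proposed as a strengthening of their theorem.
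\end{abstract}

\section{Introduction}

A \emph{signed graph} is a graph in which each edge is positive or negative. The sign of a walk is the product of the signs of its edges, and the \emph{negative girth} is the length of a shortest negative cycle. \emph{Switching} at a vertex reverses the signs of the edges incident with it. A \emph{homomorphism} of signed graphs is a graph homomorphism that preserves the signs of closed walks.

For $r\ge2$, a \emph{circular $r$-colouring} maps the vertices to a circle of circumference $r$ so that the ends of each negative edge are at distance at least $1$ and the ends of each positive edge are at distance at most $r/2-1$. The \emph{circular chromatic number} $\chi_c$ is the infimum of such $r$~\cite{NWZ}. We follow the sign convention of~\cite{N,WZ}, which is opposite to that of~\cite{NW,NWZ}. For bipartite graphs this makes no difference, because switching at all vertices of one part reverses every sign.

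For even $g$, let $\PP_g$ be the class of signed bipartite planar graphs of negative girth at least $g$, and let $\chi_c(\PP_g)$ be the supremum of $\chi_c$ over this class.

\subsection*{Previous results}

Naserasr and Wang~\cite{NW} proved that
\[
\tfrac{14}{5}\le\chi_c(\PP_6)\le3 .
\]
The upper bound is their bipartite analogue of Gr\"otzsch's theorem. It says that every member of $\PP_6$ maps to $(K_{3,3},M)$, the signed $K_{3,3}$ whose negative edges form a perfect matching.

Their lower bound comes from subdivision. If $\Omega$ is a simple signed planar graph, then subdividing each edge once, with suitable signs, gives a member of $\PP_6$ with circular chromatic number $4\chi_c(\Omega)/(\chi_c(\Omega)+2)$. They applied this to an example with $\chi_c(\Omega)=14/3$ from~\cite{NWZ}. Wang and Zhou~\cite{WZ} recently found an example with $\chi_c(\Omega)=5$. This gives $\chi_c(\PP_6)\ge20/7$, the best previous lower bound known to us.

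For upper bounds, Naserasr~\cite{N}, building on work of Jafari and of Alon, Buci\'c and Davies, proved that every signed planar graph of negative girth at least $\ell\ge3$ has $\chi_c<2\ell/(\ell-2)$. For $\ell$ divisible by $4$ this determines $\chi_c(\PP_\ell)$: the matching lower bound comes from subdividing the simple signed bipartite planar graphs with $\chi_c\to4$ of~\cite{NWZ,KNNW}. In the remaining even case, the same results give
\[
2+\frac1{k+1/2}=\chi_c(\PP_{4k+4})\le\chi_c(\PP_{4k+2})\le2+\frac1k .
\]
We know of no better previous lower bound for $k\ge2$.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer and let $2\le r<2+\frac1{k+1/10}$. There is a signed bipartite planar graph of girth $4k+2$ with no circular $r$-colouring. Hence
\[
\chi_c(\PP_{4k+2})\ge2+\frac1{k+1/10},
\qquad\text{and in particular}\qquad
\frac{32}{11}\le\chi_c(\PP_6)\le3 .
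\]
\end{theorem}

For comparison, $14/5=2.8$, $20/7\approx2.857$ and $32/11\approx2.909$. We do not lower the upper bound, and the exact value of $\chi_c(\PP_6)$ remains open.

Theorem~\ref{thm:main} does give an exact answer to a related question. Let $C_{-2j}$ be the negative cycle of length $2j$. Naserasr, Rollov\'a and Sopena~\cite{NRS} conjectured that every member of $\PP_{4j-2}$ maps to $C_{-2j}$. Naserasr, Pham and Wang~\cite{NPW} disproved this for $j=2$. Naserasr~\cite{N} proved that every member of $\PP_{4j}$ maps to $C_{-2j}$.

\begin{corollary}\label{cor:cycle}
For every $j\ge2$, some signed bipartite planar graph of girth $4j-2$ has no homomorphism to $C_{-2j}$. Thus $4j$ is the least even $g$ such that every member of $\PP_g$ maps to $C_{-2j}$.
\end{corollary}

\begin{proof}
The cycle $C_{-2j}$ has a circular $\frac{4j}{2j-1}$-colouring~\cite{NW}, and so does every signed graph that maps to it. With $k=j-1$ we have $\frac{4j}{2j-1}=2+\frac1{k+1/2}$, so Theorem~\ref{thm:main} applies. The second assertion follows with the result of~\cite{N} just quoted.
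\end{proof}

Finally, let $S(K_3)$ be obtained from a triangle by replacing each edge with one positive and one negative path of length $2$. As a common strengthening of their theorem and Gr\"otzsch's, Naserasr and Wang~\cite{NW} conjectured that a signed bipartite planar graph maps to $(K_{3,3},M)$ whenever $S(K_3)$ does not map to it. This is false.

\begin{theorem}\label{thm:conj}
There is a simple signed bipartite planar graph $G$ such that $S(K_3)$ has no homomorphism to $G$, and $G$ has no circular $3$-colouring. In particular, $G$ does not map to $(K_{3,3},M)$.
\end{theorem}

\subsection*{Method}

The proof of the lower bound in Theorem~\ref{thm:main} is self-contained and uses no computation. We build two-terminal graphs, called links, that keep the colours of their terminals closer together than a path of length $2k+1$ does. The main step turns any link into a stronger one. After finitely many steps, the link is strong enough to give a graph with no colouring.

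The description of colourings by increments along edges is standard; see~\cite{N}. Two-terminal gadgets are used in~\cite{NWZ}. Negative triangles with constrained corners appear in the gadgets of~\cite{NWZ,WZ}. The graph in Section~\ref{sec:end} is an unevenly subdivided version of the girth $4$ construction of~\cite{NWZ}.

\section{Displacements and links}\label{sec:links}

In Sections~\ref{sec:links}--\ref{sec:end}, fix $k$ and $r$ as in Theorem~\ref{thm:main}, and put
\[
h=2k+1,\qquad \delta=h-\frac{2h}{r},\qquad \varepsilon=1-\delta .
\]
The hypothesis reads $2\le r<\frac{2(5h+1)}{5h-4}$, which is equivalent to $0\le\delta<\frac{5h}{5h+1}$. Therefore
\[
\gamma:=\min\{\,2h\varepsilon,\ (5h+1)\varepsilon-1\,\}>0 .
\]

Rescale the colour circle to $\R/2h\Z$, and write $\|t\|$ for the distance from $t$ to $0$ on this circle. A circular $r$-colouring, from now on just a \emph{colouring}, becomes a map $\varphi$ to $\R/2h\Z$ with
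\[
\|\varphi(\beta)-\varphi(\alpha)\|\le\delta\ \text{ on positive edges }\alpha\beta,
\qquad
\|\varphi(\beta)-\varphi(\alpha)+h\|\le\delta\ \text{ on negative edges }\alpha\beta .
\]

Given a colouring and an edge traversed from $\alpha$ to $\beta$, let $f(\alpha\beta)\in[-\delta,\delta]$ be the unique real representative of the quantity inside the corresponding norm. Then $f(\beta\alpha)=-f(\alpha\beta)$. The \emph{displacement} $f(W)$ of a walk $W$ is the sum of $f$ along it. If $W$ goes from $\alpha$ to $\beta$ and has length $|W|$, then $|f(W)|\le\delta|W|$ and, modulo $2h$,
\begin{equation}\label{eq:cong}
f(W)\equiv
\begin{cases}
\varphi(\beta)-\varphi(\alpha)&\text{if $W$ is positive,}\\
\varphi(\beta)-\varphi(\alpha)+h&\text{if $W$ is negative.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:basic}
In every colouring the following hold.
\begin{enumerate}
\item[(a)] A positive cycle of length $2h$ has displacement $0$.
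\item[(b)] Let $Q$ be a negative path from $\alpha$ to $\beta$ of length at most $h$. If $X(\alpha)\ge X(\beta)$ are real representatives of $\varphi(\alpha)$ and $\varphi(\beta)$, then $f(Q)\ge h+X(\beta)-X(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the displacement is a multiple of $2h$ of absolute value at most $2h\delta<2h$. In (b), the two sides are congruent modulo $2h$ and the right side is at most $h$. If the inequality failed, we would have $f(Q)\le-h$, whereas $|f(Q)|\le h\delta<h$.
\end{proof}

For $0\le\eta\le\delta$, an \emph{$\eta$-link} is a signed bipartite plane graph of girth at least $2h$, with two terminals $u,v$ on its outer face at graph distance $h$, in which every colouring satisfies
\[
\|\varphi(v)-\varphi(u)\|\le h\delta-\eta .
\]
A positive path of length $h$ is a $0$-link. Switching at a vertex corresponds to adding $h$ to its colour. So after switching an $\eta$-link at $v$, every colouring satisfies $\|\varphi(v)-\varphi(u)+h\|\le h\delta-\eta$.

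Let $G$ be a signed bipartite plane graph of girth $2h$. Let $F$ be an inner face bounded by a cycle of length $2h$, let $\alpha$ be a vertex of this cycle, and let $\beta$ be the opposite vertex. To \emph{guard $F$ at $\alpha$} with an $\eta$-link, draw two copies of the link inside $F$, one of them switched at $v$, and in both copies identify $u$ with $\alpha$ and $v$ with $\beta$. A path of $G$ is \emph{guarded} if it contains one of the two $\alpha$--$\beta$ paths on the boundary of a face guarded in this way.

\begin{lemma}\label{lem:guard}
Guarding any number of distinct faces with an $\eta$-link gives a signed bipartite plane graph of girth $2h$. In every colouring of it, each guarded path $W$ satisfies
\[
|f(W)|\le\delta|W|-\eta .
\]
\end{lemma}

\begin{proof}
Insert the copies one at a time. In a graph of girth $2h$, opposite vertices of a $2h$-cycle are at distance $h$. A cycle that uses edges both inside and outside the new copy consists of two $\alpha$--$\beta$ paths, each of odd length at least $h$. So the graph stays bipartite and keeps its girth. It stays plane because the terminals lie on the outer face of the link.

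Let $P$ be either $\alpha$--$\beta$ path on the boundary of a guarded face. Since $|f(P)|<h$, we have $|f(P)|=\|f(P)\|$. By~\eqref{eq:cong}, one of the two inserted copies bounds this by $h\delta-\eta$. Each further edge of $W$ contributes at most $\delta$.
\end{proof}

\section{Strengthening a link}

\begin{proposition}\label{prop:step}
If there is an $\eta$-link, then there is a $\min\{\delta,\eta+\gamma\}$-link.
\end{proposition}

\subsection*{The construction}

Let $H$ be the plane graph in Figure~\ref{fig:H}. It has nine named vertices, joined by internally disjoint paths with the following signs and lengths. In a positive path all edges are positive, and in a negative path exactly one edge is negative.
\[
\begin{array}{c|ccccccccc|cccc}
&\multicolumn{9}{c|}{\text{positive}}&\multicolumn{4}{c}{\text{negative}}\\
\text{path}&ux&uw&wy&xp&yq&xa&wb&yc&pc&pq&ab&ac&bc\\ \hline
\text{length}&k&k&1&k&k&1&k&k+1&2k&1&k+1&k+1&2k
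\end{array}
\]
We denote longer paths and cycles by listing their named vertices.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,
 vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=16pt},
 len/.style={midway,fill=white,inner sep=1.5pt,font=\footnotesize}]
\node[vx] (u) at (0,0) {$u$};
\node[vx] (x) at (-3.4,1) {$x$};
\node[vx] (w) at (3.4,1) {$w$};
\node[vx] (a) at (-1.4,1.7) {$a$};
\node[vx] (b) at (1.4,1.7) {$b$};
\node[vx] (c) at (0,3.6) {$c$};
\node[vx] (p) at (-3.4,5) {$p$};
\node[vx] (q) at (0,5) {$q$};
\node[vx] (y) at (3.4,5) {$y$};
\draw (u)--(x) node[len]{$k$};
\draw (u)--(w) node[len]{$k$};
\draw (w)--(y) node[len]{$1$};
\draw (x)--(p) node[len]{$k$};
\draw (y)--(q) node[len]{$k$};
\draw (x)--(a) node[len]{$1$};
\draw (w)--(b) node[len]{$k$};
\draw (y)--(c) node[len]{$k+1$};
\draw (p)--(c) node[len]{$2k$};
\draw[dashed,thick] (p)--(q) node[len]{$1$};
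\draw[dashed,thick] (a)--(b) node[len]{$k+1$};
\draw[dashed,thick] (a)--(c) node[len]{$k+1$};
\draw[dashed,thick] (b)--(c) node[len]{$2k$};
\end{tikzpicture}
\caption{The graph $H$. Each line is a path of the indicated length, and dashed paths are negative. The new link consists of two guarded copies of $H$, glued along $xpqy$ in opposite directions.}
\label{fig:H}
\end{figure}

The six faces of $H$ are
\[
uxpqyw\ \text{(outer)},\qquad uxabw,\qquad pqyc,\qquad xpca,\qquad wycb,\qquad abc .
\]
Each has length $4k+2=2h$, so $H$ is bipartite.

We check that $H$ has girth $2h$. The first two faces in the list share the path $xuw$, the next two share $pc$, and the last two share $bc$. Each of these paths has length $2k$. Any other two faces share at most $k+1$ edges. Hence two faces share at most $h$ edges, and among three faces there are at most $2k+2(k+1)=2h$ shared edges. Every cycle has one, two or three faces on one of its sides. Its length is then at least $2h$, $4h-2h$ or $6h-4h$, respectively.

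Now use the given $\eta$-link to guard the face $pqyc$ at $y$, the face $wycb$ at $c$, and the face $abc$ at $c$. Each of the paths
\begin{equation}\label{eq:guarded}
ycp,\qquad cbw,\qquad cab,\qquad cba
\end{equation}
starts at the vertex where its face is guarded and has length at least $h$. So all four are guarded.

Take a second copy of the guarded graph, rotated through a half-turn, and write $z^*$ for the copy of a vertex $z$. Glue the two copies along the path $D=xpqy$ so that
\[
x^*=y,\qquad p^*=q,\qquad q^*=p,\qquad y^*=x .
\]
The lengths and signs along $D$ match. Call the resulting plane graph $L$, and put $v=u^*$. The map $z\mapsto z^*$ extends to a sign-preserving involution of $L$.

The graph $L$ is bipartite, since it consists of two bipartite graphs glued along a path. A cycle of $L$ contained in neither copy includes, in each copy, a path that meets $D$ exactly in its two ends. Such a path forms a cycle with a subpath of $D$ inside its own copy. As $|D|=h$, it has length at least $h$. So $L$ has girth $2h$.

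The outer cycle of $L$ is $u\,w\,y\,v\,w^*x$. It has length $2h$, all its edges are positive, and $u$ and $v$ are opposite on it. In particular, $u$ and $v$ are at distance $h$.

\subsection*{The colours of the terminals}

Let $\varphi$ be a colouring of $L$, with $\varphi(u)=0$. For $z$ on the outer cycle, let $X(z)$ be the displacement from $u$ to $z$ along that cycle. By Lemma~\ref{lem:basic}(a), the direction of travel does not matter. Replacing $\varphi$ by $-\varphi$ if necessary, assume that $X(v)\ge0$. Then
\[
\|\varphi(v)-\varphi(u)\|=X(v)=h\delta-\tau\qquad\text{for some }\tau\ge0 .
\]
To prove Proposition~\ref{prop:step}, suppose for a contradiction that $\tau<\min\{\delta,\eta+\gamma\}$. Put
\[
\Delta=\eta+2h\varepsilon,\qquad\text{so that}\qquad \tau<\Delta .
\]

Along the outer cycle, $x$ and $w$ are at distance $k$ from $u$ and $k+1$ from $v$, while $y$ is at distance $k+1$ from $u$ and $k$ from $v$. Hence
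\begin{equation}\label{eq:range}
X(x),X(w)\in[k\delta-\tau,\ k\delta],
\qquad
X(y)\in[(k+1)\delta-\tau,\ (k+1)\delta].
\end{equation}
Extend $X$ to $p,q,a,b,c$ by adding the displacements of the positive paths $xp$, $yq$, $xa$, $wb$, $yc$, respectively. Each $X(z)$ is a real representative of $\varphi(z)$.

\medskip\noindent
\textbf{Step 1: $f(pc)=X(c)-X(p)$.}

By~\eqref{eq:range} we have $-\tau\le X(p)\le2k\delta$, and so $|X(p)-X(y)|\le(k+1)\delta+\tau$. The positive path $ycp$ is guarded and has length $3k+1$. Therefore
\[
\bigl|f(ycp)-\bigl(X(p)-X(y)\bigr)\bigr|\le(4k+2)\delta-\eta+\tau=2h-\Delta+\tau<2h .
\]
By~\eqref{eq:cong} the left side is a multiple of $2h$, so it is zero. Since $f(yc)=X(c)-X(y)$, this proves Step~1. Consequently, along every positive path in the table defining $H$, the displacement equals the change in $X$.

\medskip\noindent
\textbf{Step 2: $X(p)\ge\Delta-\tau$.}

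Order $a,b,c$ as $z_1,z_2,z_3$ so that $X(z_1)\ge X(z_2)\ge X(z_3)$. Applying Lemma~\ref{lem:basic}(b) to the negative paths $z_1z_2$ and $z_2z_3$ gives
\[
f(z_1z_2z_3)\ge2h+X(z_3)-X(z_1).
\]
Extend $z_1z_2z_3$ at both ends by positive paths to the path $W$ in the following table.
\[
\begin{array}{c|cc|cc|cc}
z_1z_2z_3&acb&bca&abc&bac&cab&cba\\ \hline
W&xacbw&wbcax&xabcy&wbacy&pcabw&pcbax\\
|W|&2h&2h&2h+1&2h+1&2h+k&2h+k
\end{array}
\]
If $W$ goes from $\alpha$ to $\beta$, then $f(W)\ge2h+X(\beta)-X(\alpha)$ by Step~1. In every case $W$ contains one of the paths in~\eqref{eq:guarded}, possibly reversed, so $f(W)\le\delta|W|-\eta$. Together these give
\begin{equation}\label{eq:key}
X(\beta)-X(\alpha)\le(|W|-2h)\,\delta-\Delta .
\end{equation}
There are three cases.
\begin{itemize}
\item If $z_2=c$, then $\{\alpha,\beta\}=\{x,w\}$. The left side of~\eqref{eq:key} is at least $-\tau$ by~\eqref{eq:range}, and the right side is $-\Delta$. This contradicts $\tau<\Delta$.
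\item If $z_3=c$, then $\alpha\in\{x,w\}$ and $\beta=y$. The left side is at least $\delta-\tau$, and the right side is $\delta-\Delta$. This also contradicts $\tau<\Delta$.
\item So $z_1=c$, $\alpha=p$ and $\beta\in\{x,w\}$. Now~\eqref{eq:key} and~\eqref{eq:range} give
\[
X(p)\ge X(\beta)-k\delta+\Delta\ge\Delta-\tau .
\]
\end{itemize}

\medskip\noindent
\textbf{Step 3: $X(v)-X(q)\ge\Delta-\tau$.}

The map $z\mapsto\varphi(v)-\varphi(z^*)$ is also a colouring of $L$. On the outer cycle and at $p$ and $q$, its associated real values are $X(v)-X(z^*)$. In particular, it has the value $0$ at $u$ and the same $\tau$. Apply Step~2 to this colouring and use $p^*=q$.

\medskip\noindent
\textbf{Step 4: the edge $qp$.}

By~\eqref{eq:range} and $\tau<\delta$, we have $X(y)\ge X(x)$. The path $yqpx$ is negative and has length $h$, so Lemma~\ref{lem:basic}(b) gives $f(yqpx)\ge h+X(x)-X(y)$. Subtract the displacements of $yq$ and $px$, and use Steps~2 and~3:
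\[
1-\varepsilon\ \ge\ f(qp)\ \ge\ h+X(p)-X(q)\ \ge\ h-X(v)+2(\Delta-\tau)\ =\ 5h\varepsilon+2\eta-\tau .
\]
Thus $\tau\ge2\eta+(5h+1)\varepsilon-1\ge\eta+\gamma$, a contradiction. This proves Proposition~\ref{prop:step}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Start with a positive path of length $h$ and apply Proposition~\ref{prop:step} a total of $\lceil\delta/\gamma\rceil$ times. This gives a $\delta$-link.

Choose an even integer $N>1/\varepsilon$, and take pairs of vertices $V_i=\{s_i,t_i\}$ for $0\le i\le N$. For each $0\le i<N$, add four paths with new internal vertices:
\begin{itemize}
\item two \emph{long} paths $s_is_{i+1}$ and $t_it_{i+1}$, positive and of length $k+1$;
\item two \emph{short} paths $s_it_{i+1}$ and $t_is_{i+1}$ of length $k$, both positive if $i$ is even and both negative if $i$ is odd.
\end{itemize}

To draw this graph, put $s_i$ at $(i+1,0)$ for even $i$ and at $(0,i+1)$ for odd $i$. Put $t_i$ at $-s_i$, and draw each path as a straight segment. There are no crossings. For $0<i<N$, the cycles
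\begin{equation}\label{eq:faces}
s_{i-1}\,s_i\,s_{i+1}\,t_i\qquad\text{and}\qquad t_{i-1}\,t_i\,t_{i+1}\,s_i
\end{equation}
bound inner faces. They are negative and have length $2h$.

Every cycle consists of an even number $n\ge4$ of the paths, because each path changes the parity of the index. An even number of them are short, because exactly the short paths change the letter. They are not all short, because the short paths form a forest. So the number $m$ of long paths in the cycle is even and positive. The length $nk+m$ is therefore even and at least $4k+2$. Thus the graph is bipartite and has girth $2h$.

Using the $\delta$-link, guard the faces~\eqref{eq:faces} at $s_{i-1}$ and at $t_{i-1}$, respectively, for all $0<i<N$. By Lemma~\ref{lem:guard}, the result is a signed bipartite planar graph $G$ of girth $2h=4k+2$. Suppose that $G$ has a colouring.

Consider paths $z_0z_1\cdots z_N$ with $z_i\in V_i$. A subpath $z_{i-1}z_iz_{i+1}$ either has length at most $h$, or consists of two long paths. In the second case it has length $h+1$ and is guarded. In both cases its displacement has absolute value at most $h\delta$. Since $N$ is even,
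\begin{equation}\label{eq:upper}
|f(z_0z_1\cdots z_N)|\le\tfrac12Nh\delta .
\end{equation}

The cycle $s_i\,s_{i+1}\,t_i\,t_{i+1}$ is positive and has length $2h$. By Lemma~\ref{lem:basic}(a),
\[
f(s_is_{i+1})+f(t_it_{i+1})=f(s_it_{i+1})+f(t_is_{i+1}).
\]
Hence there are real functions $A_i$ on $V_i$ and $B_i$ on $V_{i+1}$ with $f(zz')=A_i(z)+B_i(z')$ for all $z\in V_i$ and $z'\in V_{i+1}$. For $0<i<N$, put $\omega_i=B_{i-1}+A_i$ on $V_i$. Then
\[
f(z_0z_1\cdots z_N)=A_0(z_0)+\sum_{i=1}^{N-1}\omega_i(z_i)+B_{N-1}(z_N).
\]

The difference $\omega_i(s_i)-\omega_i(t_i)$ is the displacement of the first cycle in~\eqref{eq:faces}. That cycle is negative, so $|\omega_i(s_i)-\omega_i(t_i)|\ge h$ by~\eqref{eq:cong}.

Fix $z_0$ and $z_N$. Form one path by choosing each other $z_i$ to maximise $\omega_i$, and another by choosing each to minimise $\omega_i$. Their displacements differ by at least $(N-1)h$. By~\eqref{eq:upper} they differ by at most $Nh\delta$. Hence $N\varepsilon\le1$, contrary to the choice of $N$.

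So $G$ has no circular $r$-colouring. Since $\delta$ increases with $r$, it has no circular $r'$-colouring for any $r'\le r$ either, and $\chi_c(G)\ge r$. Letting $r$ tend to $2+\frac1{k+1/10}$ gives the lower bound on $\chi_c(\PP_{4k+2})$. For $k=1$ this is $32/11$, and the upper bound $3$ is that of~\cite{NW}.\qed

\section{Proof of Theorem~\ref{thm:conj}}

Kardo\v{s} and Narboni~\cite{KN} showed that some simple signed planar graph $\Gamma$ has no circular $4$-colouring; see also~\cite{NWZ,WZ}. By adding edges, we may assume that $\Gamma$ is a plane triangulation.

Replace each edge of $\Gamma$ by a path of length $2$ with the same sign. In each face $F$, add a vertex $z_F$ and join it to each of the three corners of $F$ by one positive and one negative path of length $2$. The result is a simple signed bipartite planar graph $G$.

\medskip\noindent
\textbf{$S(K_3)$ does not map to $G$.}
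In a simple graph, a negative closed walk of length $4$ is a $4$-cycle. So a homomorphism from $S(K_3)$ would give three vertices of $G$, every two of which are opposite on some $4$-cycle. The only $4$-cycles of $G$ are the pairs of parallel paths joining some $z_F$ to a corner of $F$. The opposite pairs therefore form the vertex--face incidence graph of $\Gamma$, together with a matching on subdivision vertices. This graph is bipartite, so it has no triangle.

\medskip\noindent
\textbf{$G$ has no circular $3$-colouring.}
Suppose it has one. Rescale the circle to $\R/6\Z$ and round every colour down to an integer. This gives $\varphi\colon V(G)\to\Z_6$ with differences in $\{-1,0,1\}$ on positive edges and in $\{2,3,4\}$ on negative edges. So the ends of a positive $2$-path never differ by $3$, and the ends of a negative $2$-path are never equal.

It follows that $\varphi(z_F)$ differs modulo $3$ from the colour of each corner of $F$. Hence the corners of a face of $\Gamma$ never take all three residues modulo $3$.

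For an oriented edge $\alpha\beta$ of $\Gamma$, let $d(\alpha\beta)\in\{-1,0,1\}$ be congruent to $\varphi(\beta)-\varphi(\alpha)$ modulo $3$. The sum of $d$ around a face is a multiple of $3$, and one of its three terms is $0$, so the sum is $0$. By planarity, $d$ sums to $0$ around every cycle. So there is a function $\lambda\colon V(\Gamma)\to\Z$ with $\lambda\equiv\varphi\pmod3$ and $|\lambda(\alpha)-\lambda(\beta)|\le1$ on every edge.

Write $\varphi\equiv\lambda+3\mu\pmod6$ with $\mu\colon V(\Gamma)\to\{0,1\}$, and put $\psi=\lambda+2\mu$ modulo $4$. Consider an edge $\alpha\beta$ of $\Gamma$.
\begin{itemize}
\item If $\lambda(\alpha)\ne\lambda(\beta)$, then $\psi(\alpha)$ and $\psi(\beta)$ are at distance $1$, which is allowed for either sign.
\item If $\lambda(\alpha)=\lambda(\beta)$ and the edge is positive, then $\mu(\alpha)=\mu(\beta)$, and the distance is $0$.
\item If $\lambda(\alpha)=\lambda(\beta)$ and the edge is negative, then $\mu(\alpha)\ne\mu(\beta)$, and the distance is $2$.
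\end{itemize}
So $\psi$ is a circular $4$-colouring of $\Gamma$, a contradiction.

Since $(K_{3,3},M)$ has a circular $3$-colouring~\cite{NW}, the graph $G$ does not map to it.\qed

\end{document}
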